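\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Conf}{Conf}

\title[Logarithmic equilibria in the projective plane]
{Finiteness and nondegeneracy of logarithmic equilibria of equal charges
in the real projective plane}
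\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Whenever $2n-1$ is a prime power, we prove that the logarithmic energy of
$n$ equal charges in the real projective plane has finitely many critical
configurations up to rotation. Equivalently, the logarithmic energy of $2n$
points on the sphere has finitely many centrally symmetric critical
configurations. If $2n-1$ is a prime $p$, the energy is a Morse function
modulo rotations, and its critical configurations are distinguished by
perfect matchings of the projective line over $\F_p$. No parameter is
assumed generic. The proof uses a residue at a pole of a complex curve of
solutions, a B\'ezout bound, and Hensel's lemma.
\end{abstract}
\maketitle

\section{Introduction}
We study the critical points of the Fekete problem in the real projective
plane. Fix $n\ge2$. A configuration of $n$ distinct points of $\R\PP^2$,
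that is, of $n$ lines through the origin of $\R^3$, is represented by an
element of
\[
 \mathcal C_n=\{v\in(S^2)^n: v_i\ne\pm v_j\text{ for }i\ne j\}.
\]
Its logarithmic energy is
\[
 E(v)=-\sum_{i<j}\log\sin\theta_{ij},\qquad
 \cos\theta_{ij}=\langle v_i,v_j\rangle,\quad 0<\theta_{ij}<\pi,
\]
and $v$ is a critical point of $E$ exactly when
\begin{equation}\label{eq:physical}
 \sum_{j\ne i}\frac{\langle v_i,v_j\rangle}{1-\langle v_i,v_j\rangle^2}\;
 v_i\times v_j=0,\qquad 1\le i\le n.
\end{equation}
The group $SO(3)$ acts freely on $\mathcal C_n$. Thus $E$ descends to the
manifold $\M_n=\mathcal C_n/SO(3)$, of dimension $2n-3$. Let
$\K_n\subset\M_n$ be its critical set. The question is whether $\K_n$ is
finite, and whether its points are nondegenerate.

Write $W_n$ for the group of order $2^nn!$ that permutes the $v_i$ and
changes their signs. The elements of $\K_n/W_n$ are the \emph{critical
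configurations} of unlabeled lines up to rotation. For such a configuration
$\kappa$, let $G_\kappa$ be the group of rotations preserving its set of
lines. A \emph{perfect matching} of a set is a partition into pairs.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $2n-1$ is a prime power, then $\K_n$ is finite and has at
most $(2n-3)!$ elements. Equivalently,
\begin{equation}\label{eq:mass}
 \sum_{\kappa\in\K_n/W_n}\frac1{|G_\kappa|}\le\frac{(2n-3)!}{2^n\,n!}.
\end{equation}
\item[(b)] If $2n-1$ is prime, then $E$ is a Morse function on $\M_n$.
\item[(c)] If $2n-1=p$ is prime, there is an injection
\[
 \K_n/W_n\longrightarrow
 \{\text{perfect matchings of }\PP^1(\F_p)\}/\PGL_2(\F_p)
\]
under which $G_\kappa$ is isomorphic to the stabilizer in $\PGL_2(\F_p)$ of
a corresponding matching. At a critical point the numbers
$\langle v_i,v_j\rangle$ are algebraic, and $p$ splits completely in the
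field they generate.
\end{enumerate}
\end{theorem}

\begin{corollary}[Centrally symmetric configurations]\label{cor:sphere}
Let $N\ge4$ be even, with $N-1$ a prime power. Up to rotation, the
logarithmic energy
\[
 \mathcal E(y)=-\sum_{a<b}\log|y_a-y_b|,\qquad y_1,\ldots,y_N\in S^2,
\]
has only finitely many critical configurations invariant under
$y\mapsto-y$.
\end{corollary}

The critical points of $\mathcal E$ are also the equilibria of $N$ identical
point vortices on the sphere.

Part (a) covers infinitely many $n$, including every $n\le16$ other than
$8$ and $11$. The bound is attained for $n=3$: three orthogonal lines and
three coplanar lines at angles $\pi/3$ are critical, and
$\frac1{24}+\frac1{12}=\frac{3!}{48}$. Part (c) can be checked on the six
diagonals of the icosahedron. There $p=11$ splits in $\Q(\sqrt5)$, and
$G_\kappa=A_5$ is a subgroup of $\PGL_2(\F_{11})$.

These results do not settle the finiteness question in full. We leave it
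open on $\R\PP^2$ when $2n-1$ has two distinct prime factors, and on $S^2$
for configurations that are not centrally symmetric.

\subsection{Literature review}
Smale's seventh problem concerns near-minimizers of $\mathcal E$, and his
sixth asks whether the relative equilibria of the $N$-body problem are
finite in number \cite{Smale}. The finiteness question for $\mathcal E$ joins
the two. Armentano, Bentancur, Carrasco, Fiori, Vald\'es and Velasco found
all its critical configurations of at most six points by computer algebra
\cite{ABCFVV}. For the projective problem and its relation to the spherical
one, see Beltr\'an, Etayo and L\'opez-G\'omez \cite{BEL}. We know of no earlier
theorem giving finiteness or nondegeneracy of all critical points, for equal
charges and infinitely many $n$, on either surface.

The recent theorems for arbitrarily many interacting particles need generic
weights. Xue proves finiteness of planar vortex relative equilibria for
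generic circulations \cite{Xue}, and Liu and Liu prove it for planar Newtonian
central configurations with generic masses \cite{LiuLiu}. Equal weights are
outside the scope of both arguments. Enciso and Peralta-Salas need no
genericity, but treat a single test particle in the field of fixed charges
of one sign \cite{EPS}. We use two techniques as they appear in
\cite[Section~3]{Xue}: passing to a pole on a complete curve of complex
solutions, and counting isolated solutions by B\'ezout's inequality. The
summation over a cluster in Section~\ref{sec:isolation} is of the same kind as
\cite[Lemma~2]{LiuLiu}.

Our complex equations are a special case of the scattering equations of
Cachazo, He and Yuan \cite{CHY}, and so of the critical equations of a
hyperplane arrangement \cite{Varchenko,OrlikTerao,Silvotti}. For generic
weights they are known to have $(N-3)!$ solutions. The polynomial form used
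below is that of Dolan and Goddard \cite{DolanGoddard}. It is also a familiar
principle that solutions can escape to a collision only when the total weight
of a cluster vanishes; see \cite{Silvotti,CDFV} for nonresonance conditions
of this type. We prove the versions that we need. Deducing simplicity of
roots from a reduction modulo a prime goes back, in complex dynamics, to
Gleason; see \cite{Epstein}. The point here is that the projective Fekete
problem is a system of scattering equations whose weights are all congruent
to $1$ modulo $2n-1$. This congruence excludes resonance for prime powers,
and for primes it identifies every solution.

\section{A normalization that separates each point from its antipode}

Put $N=2n$ and $v_{n+i}=-v_i$. Call the indices $i$ and $n+i$
\emph{partners}. Then $W_n$ is the group of permutations of
$\{1,\ldots,N\}$ that preserve the partition into partners. For $a\ne b$ set
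\begin{equation}\label{eq:weights}
 s_{ab}=\begin{cases}
 1-(N-1),& a,b\text{ partners},\\
 1,&\text{otherwise}.
 \end{cases}
\end{equation}
For each $a$ we have $\sum_{b\ne a}s_{ab}=0$. Consequently
\begin{equation}\label{eq:total}
 \sum_{a<b\le N}s_{ab}=0,\qquad \sum_{a<b<N}s_{ab}=0.
\end{equation}

Let $\Conf_N$ be the space of $N$-tuples of distinct points of $\PP^1(\C)$.
For tuples of finite points define
\[
 \Phi(x)=\prod_{a<b}(x_a-x_b)^{s_{ab}}.
\]
A M\"obius map multiplies $x_a-x_b$ by a factor of the form $c_ac_b$. The row
sums of $(s_{ab})$ vanish, so $\Phi$ is invariant under $\PGL_2(\C)$. It
therefore extends to a holomorphic function without zeros on $\Conf_N$.
Each orbit contains a unique tuple with
\[
 x_1=0,\qquad x_2=1,\qquad x_N=\infty.
\]
These tuples form a Zariski-open set $U\subset\C^{N-3}$, with coordinates
$x_3,\ldots,x_{N-1}$, and $\Conf_N\cong\PGL_2(\C)\times U$. Letting $x_N$
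tend to infinity gives $\Phi=\prod_{a<b<N}(x_a-x_b)^{s_{ab}}$ on $U$.

Put
\begin{equation}\label{eq:g}
 g_a=\sum_{\substack{b<N\\ b\ne a}}\frac{s_{ab}}{x_a-x_b},
 \qquad 1\le a<N.
\end{equation}
By \eqref{eq:total}, $\sum_ag_a=0$ and $\sum_ax_ag_a=0$. On $U$, the
equations $g_3=\cdots=g_{N-1}=0$ thus imply $g_1=g_2=0$. The critical set
and the Hessian of $\log\Phi$ on $U$ are
\[
 X=\{x\in U: g_a=0\text{ for }1\le a<N\},\qquad
 J=\Bigl(\frac{\partial g_a}{\partial x_b}\Bigr)_{3\le a,b<N}.
\]
Both are defined over $\Q$. The group $W_n$ acts on
$U=\Conf_N/\PGL_2(\C)$ by relabeling. It preserves $\Phi$ up to sign, and so
it preserves $X$.

Let $\sigma:S^2\to\PP^1(\C)$ be stereographic projection. It carries the
antipodal map to $\alpha(z)=-1/\overline z$, and it carries $SO(3)$ onto
the group of M\"obius maps commuting with $\alpha$. Sending $v$ to
$x=(\sigma(v_a))_{1\le a\le N}$ and normalizing defines a
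$W_n$-equivariant map $\iota:\M_n\to U$.

\begin{lemma}\label{lem:injection}
The map $\iota$ is injective, and $\K_n=\iota^{-1}(X)$. A point of $\K_n$ is
nondegenerate if and only if $\det J\ne0$ at its image. Moreover,
$(1-\langle v_i,v_j\rangle)/2$ is a cross-ratio of the four points
$x_i,x_j,x_{n+i},x_{n+j}$.
\end{lemma}

\begin{proof}
Suppose that a M\"obius map $h$ sends $\sigma(v_a)$ to $\sigma(v'_a)$ for all
$a$. Then so does the M\"obius map $\alpha h\alpha$. As $N\ge4$, the two maps
coincide. Hence $h$ is a rotation, which proves injectivity.

After a rotation, all the points $z_i=\sigma(v_i)$ and
$w_i=\sigma(-v_i)=-1/\overline{z_i}$ are finite. Direct substitution gives
\begin{align*}
 \frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_i)(z_j-w_j)}
 &=\frac{|z_i-z_j|^2}{(1+|z_i|^2)(1+|z_j|^2)}
  =\sin^2\frac{\theta_{ij}}2,\\
 \frac{(z_i-w_j)(w_i-z_j)}{(z_i-w_i)(z_j-w_j)}
 &=-\frac{|1+z_i\overline{z_j}|^2}{(1+|z_i|^2)(1+|z_j|^2)}
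  =-\cos^2\frac{\theta_{ij}}2.
\end{align*}
The first identity is the assertion about cross-ratios. Multiply both
identities over all $i<j$. Each factor $z_i-w_i$ occurs with exponent
$-2(n-1)=1-(N-1)$, and every other difference occurs once. Therefore
\begin{equation}\label{eq:restriction}
 \Phi(z,w)=\pm\,4^{-\binom n2}e^{-2E(v)},
\end{equation}
with a sign independent of $v$.

Near this point, define holomorphic coordinates $(\xi,\eta)\in\C^{2n}$ on
$\Conf_N$ by
\[
 x_k=\xi_k+\sqrt{-1}\,\eta_k,\qquad
 -1/x_{n+k}=\xi_k-\sqrt{-1}\,\eta_k,\qquad 1\le k\le n.
\]
The points with $(\xi,\eta)$ real are exactly those coming from
$\mathcal C_n$, and $(\xi,\eta)$ restricts to a chart on $\mathcal C_n$. By
\eqref{eq:restriction}, a holomorphic branch of $\log\Phi$ equals $-2E$ plus
a constant for real $(\xi,\eta)$. At such points the partial derivatives of
$\log\Phi$ are those of $-2E$. So the two functions have the same critical
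points there, with Hessians of the same rank.

Pulling a function back by a submersion changes neither criticality nor the
rank of the Hessian at a critical point. Apply this to
$\mathcal C_n\to\M_n$ and to $\Conf_N\to U$. Since
$\dim_\R\M_n=\dim_\C U=N-3$, the remaining assertions follow.
\end{proof}

\section{Isolation, the B\'ezout bound and reduction modulo \texorpdfstring{$p$}{p}}

We show first that $X$ is finite when $N-1$ is a prime power, and next that
it has at most $(N-3)!$ isolated points. When $N-1$ is prime we then
construct $(N-3)!$ nondegenerate solutions, which must be all of them.

\subsection{Isolation by the residue of a cluster}\label{sec:isolation}

For $I\subset\{1,\ldots,N-1\}$ put
\[
 s(I)=\sum_{\substack{a,b\in I\\ a<b}}s_{ab}.
\]
This is the residue of $d\Phi/\Phi$ along the boundary divisor on which the
points labeled by $I$ collide.

\begin{proposition}\label{prop:isolation}
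If $X$ is infinite, there is a set $I\subset\{1,\ldots,N-1\}$ with
\[
 2\le|I|\le N-2,\qquad s(I)=0.
\]
If $N-1$ is a prime power, no such set exists, and $X$ is finite.
\end{proposition}

\begin{proof}
Suppose that $X$ is infinite. Being an algebraic subset of $U$, it has a
component of positive dimension, and hence contains an irreducible algebraic
curve. Let $C$ be the normalization of the projective closure of this curve.
It is a compact connected Riemann surface on which $x_1,\ldots,x_{N-1}$ are
meromorphic functions. No difference $x_a-x_b$ with $a\ne b$ is identically
zero, and the equations $g_a=0$ hold identically.

\smallskip
\emph{The cluster.}
Some coordinate $x_e$ is nonconstant on $C$, so it has a pole at a point $P$.
Write $\ord$ for the order of vanishing at $P$, with $\ord0=+\infty$. Let
\[
 m=\max_{a<b<N}\ord(x_a-x_b).
\]
Then $m\ge0$, because $x_2-x_1=1$. Fix an index $a$ belonging to a pair that
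attains the maximum, and set
\[
 I=\{b<N:\ord(x_b-x_a)\ge m\}.
\]
This set contains that pair, so $|I|\ge2$. The difference of any two points
labeled by $I$ has order at least $m$, whereas $\ord(x_e-x_1)<0$. Thus $I$
omits $e$ or $1$, and $|I|\le N-2$.

\smallskip
\emph{The residue relation.}
Multiply $g_b$ by $x_b-x_a$ and sum over $b\in I$. The two terms belonging
to a pair $b,b'\in I$ add up to $s_{bb'}$. Hence, on $C$,
\begin{equation}\label{eq:cluster}
 0=\sum_{b\in I}(x_b-x_a)g_b
  =s(I)+\sum_{b\in I}\ \sum_{\substack{c<N\\ c\notin I}}
    s_{bc}\,\frac{x_b-x_a}{x_b-x_c}.
\end{equation}
For $b\in I$ and $c\notin I$ we have
$\ord(x_c-x_a)<m\le\ord(x_b-x_a)$, and so $\ord(x_b-x_c)<m$. Every quotient
in \eqref{eq:cluster} therefore vanishes at $P$. Evaluating there gives
$s(I)=0$.

\smallskip
\emph{The arithmetic obstruction.}
Let $k=|I|$, and let $A$ be the number of pairs of partners contained in $I$.
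By \eqref{eq:weights},
\begin{equation}\label{eq:resonance}
 s(I)=\binom k2-A(N-1).
\end{equation}
If $s(I)=0$, then $N-1$ divides $k(k-1)$. A prime power dividing this product
divides one of the coprime factors $k$ and $k-1$. That is impossible, since
both lie between $1$ and $N-2$.
\end{proof}

For $n=8$, the expression \eqref{eq:resonance} vanishes at $k=6$, $A=1$.
This is the first case in which the argument gives no conclusion.

\subsection{B\'ezout: the number of isolated solutions}

We use B\'ezout's inequality in the following form
\cite{Heintz}, \cite[Lemma~3.2]{Xue}. If $f_1,\ldots,f_d$ are polynomials on
$\C^d$ with $\deg f_k\le e_k$, where each $e_k\ge1$, then their common zero
set has at most $e_1\cdots e_d$ isolated points.

\begin{proposition}\label{prop:count}
For every $n\ge2$, the set $X$ has at most $(N-3)!$ isolated points.
\end{proposition}

\begin{proof}
With all indices running from $1$ to $N-1$, define
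\[
 R(t)=\sum_{a<b}s_{ab}\prod_{c\ne a,b}(t-x_c)
     =\sum_{k=0}^{N-3}R_k(x)\,t^{N-3-k}.
\]
Then $\deg R_k\le k$, and $R_0=0$ by \eqref{eq:total}. For $x\in U$, partial
fractions give
\[
 \frac{R(t)}{\prod_c(t-x_c)}
 =\sum_{a<b}\frac{s_{ab}}{(t-x_a)(t-x_b)}
 =\sum_a\frac{g_a}{t-x_a}.
\]
So $X$ is the intersection of the open set $U$ with the common zero set of
$R_1,\ldots,R_{N-3}$ in $\C^{N-3}$. An isolated point of $X$ is isolated in
that zero set. B\'ezout's inequality gives the bound $1\cdot2\cdots(N-3)$.
\end{proof}

\subsection{Lifting the projective line over \texorpdfstring{$\F_p$}{Fp}}

In this subsection $N-1=p$ is prime. It is odd because $N$ is even. By
Proposition~\ref{prop:isolation}, $X$ is finite. Since $X$ is defined over
$\Q$, its points have coordinates in $\overline\Q\subset\C$. Any embedding
$\overline\Q\to\overline{\Q}_p$ then identifies $X$ with the set of all
solutions of the same equations over $\overline{\Q}_p$. Fix such an embedding.

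Let $\mathcal B$ be the set of bijections
$\beta:\{1,\ldots,N\}\to\PP^1(\F_p)$ with $\beta(1)=0$, $\beta(2)=1$ and
$\beta(N)=\infty$. It has $(p-2)!=(N-3)!$ elements.

\begin{proposition}\label{prop:lifting}
Every point of $X$ has coordinates in $\Z_p$ and satisfies $\det J\ne0$.
Reduction modulo $p$ is a bijection from $X$ onto $\mathcal B$.
\end{proposition}

\begin{proof}
All the weights \eqref{eq:weights} are congruent to $1$ modulo $p$. Fix
$\beta\in\mathcal B$, and work first over $\F_p$ at the point $x_a=\beta(a)$.
For each $a<N$, the differences $x_b-x_a$ with $b\ne a$ and $b<N$ run once
through $\F_p^*$. We use the power sums
\begin{equation}\label{eq:powers}
 \sum_{h\in\F_p^*}h^j=
 \begin{cases}-1,&(p-1)\mid j,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
The case $j=-1$ shows that $g_a(\beta)=0$ for every $a$.

\smallskip
\emph{The Hessian modulo $p$.}
Let $u=(u_3,\ldots,u_{N-1})$ be in the kernel of $J(\beta)$, and put
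$u_1=u_2=0$. There is a unique $f\in\F_p[y]$ of degree at most $p-1$ with
$f(\beta(a))=u_a$ for all $a<N$. For $3\le a<N$ and $y=\beta(a)$,
differentiating \eqref{eq:g} and expanding $f$ by Taylor's formula gives
\begin{align*}
 (J(\beta)u)_a
 &=\sum_{\substack{b<N\\ b\ne a}}\frac{u_b-u_a}{(x_b-x_a)^2}
  =\sum_{h\in\F_p^*}\frac{f(y+h)-f(y)}{h^2}\\
 &=\sum_{k=1}^{p-1}\frac{f^{(k)}(y)}{k!}\sum_{h\in\F_p^*}h^{k-2}
  =-\frac12f''(y).
\end{align*}
The last step is \eqref{eq:powers}: the only multiple of $p-1$ between $-1$
and $p-3$ is $0$. Thus $f''$, which has degree at most $p-3$, vanishes at
$p-2$ points. Hence $f''=0$. Since $k(k-1)\ne0$ in $\F_p$ for
$2\le k\le p-1$, the polynomial $f$ has degree at most one. It vanishes at
$0$ and $1$, so $u=0$. Therefore $J(\beta)$ is invertible.

\smallskip
\emph{The lifts exhaust $X$.}
The functions $g_3,\ldots,g_{N-1}$ are quotients of integer polynomials whose
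denominators do not vanish at $\beta$. By Hensel's lemma for square systems,
they have a unique common zero in $\Z_p^{N-3}$ reducing to $\beta$. Its
coordinates, together with $0$ and $1$, are distinct modulo $p$. It is
therefore a point of $X$, and $\det J$ is a $p$-adic unit there.

Different elements of $\mathcal B$ have different lifts, so we have found
$(N-3)!$ points of $X$. By Propositions~\ref{prop:isolation}
and~\ref{prop:count}, there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:sphere}]
Suppose that $N-1=2n-1$ is a prime power. Lemma~\ref{lem:injection} and
Propositions~\ref{prop:isolation} and~\ref{prop:count} give
\[
 \#\K_n\le\#X\le(2n-3)!.
\]
A rotation preserving the set of lines of $v$ permutes $v_1,\ldots,v_N$ by an
element of $W_n$, and it is determined by that permutation. This identifies
$G_\kappa$ with the stabilizer in $W_n$ of a point of $\K_n$ representing
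$\kappa$. The orbit of that point has $2^nn!/|G_\kappa|$ elements. Summing
over the orbits gives \eqref{eq:mass}, and proves (a).

Now suppose that $N-1=p$ is prime. Part (b) follows from
Lemma~\ref{lem:injection} and Proposition~\ref{prop:lifting}.

For (c), regard $\mathcal B$ as the set of all bijections
$\{1,\ldots,N\}\to\PP^1(\F_p)$ modulo $\PGL_2(\F_p)$. Then $W_n$ acts on
$\mathcal B$ by relabeling. The normalized coordinates of a relabeled tuple
are cross-ratios of the original tuple, and cross-ratios commute with
reduction when the points stay distinct modulo $p$. So the bijection
$X\to\mathcal B$ is $W_n$-equivariant. Composing it with $\iota$ gives an
equivariant injection $\K_n\to\mathcal B$. Such a map is injective on orbits
and preserves stabilizers.

A bijection $\beta$ carries the partition into partners to a perfect matching
$\mu_\beta$ of $\PP^1(\F_p)$. Every matching arises in this way, and two
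bijections give the same matching exactly when they differ by an element of
$W_n$. Hence $\mathcal B/W_n$ is the set of matchings modulo $\PGL_2(\F_p)$.
An element $w\in W_n$ fixes the class of $\beta$ exactly when
$\beta w\beta^{-1}\in\PGL_2(\F_p)$. Thus $w\mapsto\beta w\beta^{-1}$ maps the
stabilizer of this class isomorphically onto the stabilizer of $\mu_\beta$.

Let $F$ be the number field generated by the coordinates of all points of $X$.
Proposition~\ref{prop:lifting} holds for every embedding
$\overline\Q\to\overline{\Q}_p$. So every embedding $F\to\overline{\Q}_p$ has
image in $\Q_p$, which means that $p$ splits completely in $F$. It then
splits completely in each subfield. By Lemma~\ref{lem:injection}, the numbers
$\langle v_i,v_j\rangle$ lie in $F$. This proves (c).

Finally, write a centrally symmetric configuration on $S^2$ as $y_a=v_a$,
$1\le a\le N$, and put $c_{ij}=\langle v_i,v_j\rangle$. Modulo multiples of
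$v_i$, the gradient of $\mathcal E$ with respect to $y_i$ is
\[
 \sum_{\substack{j\le n\\ j\ne i}}
 \Bigl(\frac{v_j}{2-2c_{ij}}-\frac{v_j}{2+2c_{ij}}\Bigr)
 =\sum_{\substack{j\le n\\ j\ne i}}\frac{c_{ij}}{1-c_{ij}^2}\,v_j,
\]
and the gradient with respect to $y_{n+i}$ is its negative. Hence $y$ is a
critical point of $\mathcal E$ on $(S^2)^N$ if and only if $v$ satisfies
\eqref{eq:physical}. The corollary follows from (a).
\end{proof}

\end{document}
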